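\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{cor}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\reals}{\mathbb R}
\newcommand{\F}{{\mathcal F}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\set}[1]{{\left\lbrace #1 \right\rbrace}}
\newcommand{\br}[1]{{\langle #1 \rangle}}

\begin{document}
\title{Permutree congruences and Coxeter removahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the symmetric group, Albertin, Pilaud and Ritter showed that the lattice quotients of the weak order obtained by removing facets from the permutahedron are exactly the permutree quotients.
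Pons asked whether this extends to other finite Coxeter groups.
We show that all permutree fans of an irreducible group $W$ arise by removing facets from a $W$-permutahedron if and only if $W$ has type $A$, $B$, $H_3$ or $I_2(m)$.
In these types, any polytope realizing the Coxeter fan can be used in place of the permutahedron.
In every type, a congruence obtainable from all such polytopes is generated in rank two, and in the simply laced types we determine these congruences completely.
The proofs rely on the polyhedral geometry of shards.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

The associahedron can be constructed by deleting some of the inequalities that define the permutahedron~\cite{Loday}.
Hohlweg and Lange~\cite{HL} found many such constructions in types $A$ and $B$.
Hohlweg, Lange and Thomas~\cite{HLT} then showed that every Cambrian fan of a finite Coxeter group $W$ is the normal fan of a polytope obtained in this way from a $W$-permutahedron.
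Polytopes obtained by deleting facets are known as \emph{removahedra}.

A Cambrian fan is one instance of the \emph{quotient fan} $\F_\Theta$ associated to a lattice congruence $\Theta$ of the weak order~\cite{con_app}.
Every quotient fan coarsens the Coxeter fan $\F$.
Quotient fans of types $A$ and $B$ are polytopal~\cite{PS,PPR}, but few of them come from removahedra.
To be precise, call a polytope $P$ a \emph{realization} if its normal fan is $\F$.
The basic examples are the \emph{$W$-permutahedra}, the convex hulls of orbits of points lying on no reflecting hyperplane.
All congruences in this paper are \emph{essential}, meaning that they identify no simple reflection with the identity.
Let $P_\Theta$ be the polytope defined by those facet inequalities of $P$ whose outer normals are rays of $\F_\Theta$.
We say that $\Theta$ is \emph{$P$-removahedral} if the normal fan of $P_\Theta$ is $\F_\Theta$, and \emph{strongly removahedral} if this holds for every realization~$P$.

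For the symmetric group, Pilaud and Pons~\cite{PP} introduced the \emph{permutree congruences} and realized their fans by removahedra.
Albertin, Pilaud and Ritter~\cite{APR} proved that three conditions on a congruence are equivalent: being a permutree congruence, being removahedral for the classical permutahedron, and being strongly removahedral.

Permutree congruences make sense for every $W$ \cite[Definition~2.4.54]{Tamayo}.
A \emph{decoration} $\delta$ places zero, one or two (opposite) arrows on each edge of the Coxeter diagram.
The permutree congruence $\Theta_\delta$ is the finest congruence that contracts, for each arrow $s\to t$, the chain $t<ts<tst<\cdots$ ending in length $m(s,t)-1$.
Decorations with one arrow on every edge give the Cambrian congruences~\cite{cambrian}.
Pons \cite[Section~7.8]{Pons} asked whether permutree fans of other types come from removahedra, and whether the results of~\cite{APR} extend.
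The answer depends on the type.

\begin{theorem}\label{main}
For an irreducible finite Coxeter group $W$, the following are equivalent.
\begin{enumerate}
\item[(i)] Every permutree congruence is strongly removahedral.
\item[(ii)] For some $W$-permutahedron $P$, every permutree congruence is $P$-removahedral.
\item[(iii)] $W$ has type $A_n$, $B_n$, $H_3$ or $I_2(m)$.
\end{enumerate}
\end{theorem}

The types in (iii) are often called the coincidental types.
Types $B_n$ and $H_3$ are treated in Sections~\ref{B sec} and~\ref{H sec}, and the proof is completed in Section~\ref{obs sec}.
In each of the remaining types, a decoration with a single arrow already gives a counterexample.

The converse direction of~\cite{APR} is governed by a different list of types.
We say that a congruence is \emph{generated in rank two} if it is generated by contracting edges of the weak order that lie in standard parabolic subgroups of rank two.
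The next theorem is proved in Section~\ref{rem sec}.

\begin{theorem}\label{converse}
Every strongly removahedral congruence is generated in rank two.
All strongly removahedral congruences of $W$ are permutree congruences if and only if $W$ is simply laced.
\end{theorem}

Theorems~\ref{main} and~\ref{converse} show that, among irreducible groups, the strongly removahedral congruences coincide with the permutree congruences in type $A$ only.
Our last result, proved in Section~\ref{DE sec}, gives the replacement in types $D$ and $E$.
With Theorem~\ref{converse} and~\cite{APR}, it classifies the strongly removahedral congruences of every irreducible simply laced group.

\begin{theorem}\label{DE}
Let $W$ have type $D$ or $E$, with branch node $o$.
Given a decoration $\delta$, erase the edges carrying two arrows and let $K_o$ be the component containing $o$.
Then $\Theta_\delta$ is strongly removahedral if and only if one of the following holds.
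\begin{enumerate}
\item[(i)] $\delta$ has no arrows.
\item[(ii)] $K_o$ has at most one edge at $o$.
\item[(iii)] Every edge of $K_o$ carries exactly one arrow.
\end{enumerate}
\end{theorem}

We do not classify the $P$-removahedral congruences for a fixed $P$, nor the strongly removahedral congruences of groups that are not simply laced.

\section{Shards and permutree fans}\label{shard sec}

This section recalls the description of quotient fans by shards and uses it to relate permutree fans of $W$ to those of standard parabolic subgroups.

Let $(W,S)$ act essentially on a Euclidean space $V$.
We use the inner product to regard a root $\beta$ both as a vector and as a linear form, with kernel $H_\beta$.
The simple roots are $\alpha_s$, the dual basis is $\omega_s$, and the identity corresponds to the chamber on which all $\alpha_s$ are nonnegative.
For $K\subseteq S$, let $V_K$ be the span of $\set{\omega_k:k\in K}$.
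In the coordinates $(\alpha_k)_{k\in K}$, the space $V_K$ carries the Coxeter fan $\F_K$ of $W_K$.
This fan is in general coarser than the restriction of $\F$ to $V_K$.

The reflecting hyperplanes containing a given intersection of codimension two form a \emph{rank-two subarrangement}.
Two of its positive roots are \emph{basic}, and the others are positive combinations of these two.
Each basic hyperplane \emph{cuts} each nonbasic one.
The \emph{shards} in a hyperplane $H$ are the closed pieces into which $H$ is divided by the hyperplanes that cut it.
The \emph{support} of a shard in $H_\beta$ is the support of $\beta$.
A shard $\Sigma'$ \emph{directly forces} $\Sigma$ if the hyperplane of $\Sigma'$ cuts that of $\Sigma$ and $\Sigma\cap\Sigma'$ has codimension two.
We use the following results of Reading, numbered as in the arXiv version of~\cite{shard}.

\begin{enumerate}
\item[(S1)] Direct forcing is acyclic.
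Congruences correspond to sets of \emph{removed} shards that are closed under direct forcing.
The maximal cones of $\F_\Theta$ are the closures of the components of the complement of the unremoved shards.
(See \cite{hyperplane} and \cite[Section~6]{shard}.)
\item[(S2)] Shards with support in $K$ are forced only by shards with support in $K$, and they correspond, with their forcing relation, to the shards of $W_K$ \cite[Lemmas~3.8 and~3.9]{shard}.
\item[(S3)] The largest subspace contained in a shard with support $K$ is $V_{S\setminus K}$ \cite[Proposition~4.6]{shard}.
\item[(S4)] Each facet of a shard $\Sigma$ is the intersection of two shards, lying in the basic hyperplanes of the rank-two subarrangement at that facet \cite[Propositions~4.4 and~4.5]{shard}.
Both of them directly force $\Sigma$.
\item[(S5)] An intersection of unremoved shards is a union of cones of $\F_\Theta$ \cite[Proposition~7.2]{shard}.
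\end{enumerate}

By (S3), a shard whose support has two elements is a half-hyperplane, and a shard with larger support has at least two facets.
An essential congruence removes no $H_{\alpha_s}$.
Thus $\F_\Theta$ is pointed, its rays are rays of $\F$, and each $V_K$ is a union of its cones.

The \emph{shards of an arrow} $s\to t$ are the $m(s,t)-2$ shards with support $\set{s,t}$ lying in $\set{\alpha_s\ge0\ge\alpha_t}$.
The congruence $\Theta_\delta$ removes the shards of the arrows of $\delta$ and all shards that they force.
We write $\F_\delta$ for its fan, and $\F_{\delta|K}$ for the fan in $V_K$ defined by the restriction of $\delta$ to $K$.
Reversing all arrows replaces $\F_\delta$ by $-\F_\delta$.

The first lemma describes the erasure of an edge, as studied in~\cite{hom}.

\begin{lemma}\label{erase}
Let $\set{s,t}$ be an edge whose deletion separates $S$ into $K$ and $J$.
If this edge carries two arrows, then $\F_\delta=\F_{\delta|K}\times\F_{\delta|J}$.
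\end{lemma}
\begin{proof}
By (S2), it is enough to show that every shard $\Sigma\subseteq H_\beta$ whose support contains $s$ and $t$ is removed.
We use induction along direct forcing.
If the support is $\set{s,t}$, then $\Sigma$ is a shard of an arrow.
Otherwise $\Sigma$ has at least two facets.
If neither basic root at a facet involves both $s$ and $t$, then these roots are multiples of the $K$-part and the $J$-part of $\beta$.
This happens for at most one facet.
At any other facet, (S4) provides a shard that forces $\Sigma$ and is removed by induction.
\end{proof}

Adding arrows coarsens the fan, so Lemma~\ref{erase} has the following consequence.

\begin{cor}\label{rays}
For every $K\subseteq S$, the rays of $\F_{\delta|K}$ are rays of $\F_\delta$.
\end{cor}

In the setting of Lemma~\ref{erase}, with $t\in J$, call $J$ a \emph{tail} if $J=\set{t}$ or if $J\cup\set{s}$ is a diagram of type $A$ having $s$ as an endpoint.

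\begin{lemma}\label{tail}
Suppose $J$ is a tail and $\delta$ contains $t\to s$.
Then $\Theta_\delta$ removes every shard whose support contains $s$ and $t$ and which meets
\[\Omega=\set{\alpha_t>0,\ \alpha_j\ge0\text{ for all }j\in J}.\]
Thus on the closure of $\Omega$, the fan $\F_\delta$ is the product of $\F_{\delta|K}$ with the cone spanned by $\set{\omega_j:j\in J}$.
In particular, if the edge $\set{s,t}$ carries any arrow, then the restriction of $\F_\delta$ to $V_K$ is $\F_{\delta|K}$.
\end{lemma}
\begin{proof}
Let $\Sigma\subseteq H_\beta$ be such a shard, and use induction along direct forcing.
Suppose a facet of $\Sigma$ contains a point $p\in\Omega$.
If neither basic root at this facet involves both $s$ and $t$, then one of them involves $t$ and is supported in $J$.
That root is positive at $p$, which is absurd.
So (S4) gives a shard that forces $\Sigma$ and is removed by induction.

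Suppose no facet meets $\Omega$.
Then the convex set $H_\beta\cap\Omega$ lies in the relative interior of $\Sigma$, so $\Sigma$ contains the hyperplane $H_\beta\cap V_K$ of $V_K$.
By (S3), $s$ is the only element of $K$ in the support of $\beta$.
If the support is not $\set{s,t}$, then $\beta=\alpha_s+\alpha_t+\cdots+\alpha_j$ for some $j\in J\setminus\set{t}$.
But then $H_{\alpha_j}$ cuts $H_\beta$ and contains the point $\omega_t-\omega_s$ of $H_\beta\cap\Omega$, a contradiction.
Hence $\Sigma$ is a shard of the arrow $t\to s$.

The remaining assertions follow from (S2) and the symmetry $v\mapsto-v$.
\end{proof}

\section{Removing facets}\label{rem sec}

In this section we give sufficient conditions and necessary conditions for a congruence to be removahedral, and prove Theorem~\ref{converse}.

Write $h(v)=\max_{p\in P}\br{p,v}$ for the support function of a realization $P$.
A support function is subadditive, with equality exactly for vectors lying in a common cone of the normal fan.
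The support function of $P_\Theta$ is at least $h$, and it agrees with $h$ on the rays of $\F_\Theta$.

Suppose $\F_\Theta$ is simplicial.
A \emph{wall} is a cone of codimension one.
If $g$ and $g'$ are the rays opposite to a wall in the two adjacent maximal cones, there is a relation
\begin{equation}\label{relation}
\lambda g+\lambda'g'=\sum_r c_r\,r,\qquad\lambda,\lambda'>0,
\end{equation}
in which $r$ runs over the rays of the wall.
By \cite[Lemma~2.1]{CFZ}, $\Theta$ is $P$-removahedral if and only if $\lambda h(g)+\lambda'h(g')>\sum_r c_rh(r)$ for every wall.
Call a wall \emph{good} if the corresponding weak inequality holds for every realization.
Since $\F$ is simplicial, a small change in the value $h(g)$ yields another realization, so the inequality of a good wall is always strict.
Thus a congruence with simplicial fan is strongly removahedral if all of its walls are good.

\begin{lemma}\label{good}
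A wall is good in each of the following cases.
\begin{enumerate}
\item[(i)] The rays $r$ with $c_r>0$ lie in a common cone of $\F$.
\item[(ii)] The relation~\eqref{relation} has the form $(x+z)+(y-z)=x+y$, and every root $\beta$ with $\beta(x)>0>\beta(y)$ satisfies $\beta(z)\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (i), move the negative terms to the left and use subadditivity.

In case (ii), take a generic vector $\eta$ and a small $\epsilon>0$.
The chambers containing $y+\epsilon x+\epsilon^2\eta$ and $x+\epsilon y+\epsilon^2\eta$ contain $y$ and $x$ respectively, and every hyperplane separating them strictly separates $y$ from $x$.
Let $p$ and $q$ be the corresponding vertices of $P$.
Following a shortest gallery expresses $q-p$ as a nonnegative combination of roots with $\beta(x)>0>\beta(y)$.
Hence $\br{q-p,z}\ge0$, and
\[h(x+z)+h(y-z)\ge\br{q,x+z}+\br{p,y-z}\ge h(x)+h(y).\qedhere\]
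\end{proof}

In particular, every congruence in rank at most two is strongly removahedral.
The necessary condition comes from stretching a realization along one root.

\begin{lemma}\label{test}
Let $\Theta$ be strongly removahedral and let $\beta$ be a root.
If $x$ is a nonnegative combination of rays of $\F_\Theta$ lying in $H_\beta$, then the smallest cone of $\F_\Theta$ containing $x$ lies in $H_\beta$.
\end{lemma}
\begin{proof}
Write $x=\sum c_ir_i$ as in the statement.
If the conclusion fails, there is a vector $v$ with $\beta(v)\ne0$ such that both $x\pm v$ lie in that cone.
For $\lambda>0$, the Minkowski sum $P+\lambda[-\beta,\beta]$ is a realization with support function $h+\lambda|\beta|$.
Let $h_\lambda$ be the support function of its removahedron.
Since $h_\lambda$ is linear on the cones of $\F_\Theta$,
\[h(x)+\lambda|\beta(v)|\le\tfrac12\bigl(h_\lambda(x+v)+h_\lambda(x-v)\bigr)=h_\lambda(x)\le\sum c_ih(r_i).\]
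This is false for large $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
Let $\Theta$ be strongly removahedral, and let $\Sigma$ be a removed shard that is not directly forced by a removed shard.
Suppose its support has at least three elements.
Then $\Sigma$ has at least two facets, so it is the convex hull of its facets.
By (S4) and (S5), each facet is a union of cones of $\F_\Theta$.
Thus every point of $\Sigma$ is a nonnegative combination of rays of $\F_\Theta$ in $\Sigma$.
But a generic point of $\Sigma$ is interior to a maximal cone of $\F_\Theta$, contrary to Lemma~\ref{test}.
So $\Theta$ is generated in rank two.
If $W$ is simply laced, each shard with support of size two is the only shard of some arrow, and $\Theta$ is a permutree congruence.

Now suppose $m(s,t)\ge4$.
Put two arrows on every edge other than $\set{s,t}$, and remove in addition one shard with support $\set{s,t}$.
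By Lemma~\ref{erase}, the resulting fan is a product of a two-dimensional fan with one-dimensional fans.
Each relation~\eqref{relation} has at most one positive $c_r$, so the congruence is strongly removahedral.
It is not a permutree congruence, because it removes some but not all of the shards of an arrow.
\end{proof}

\section{Types $A$ and $B$}\label{B sec}

We first recall the permutree fans of type $A$.
We then obtain those of type $B$ as centrally symmetric slices, as was done for Cambrian congruences in~\cite{cambrian,HL}.

Let $N$ be a totally ordered set of \emph{letters}.
The simple roots on $\reals^N/\reals\one$ are the forms $x_{j'}-x_j$ for consecutive letters $j<j'$.
A letter $j$ that is not first or last corresponds to the edge joining the two simple roots involving $x_j$.
A decoration is recorded by two sets of letters: $j\in U$ if this edge has an arrow from the earlier root to the later one, and $j\in L$ if it has the opposite arrow.
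A \emph{witness} for a shard $\Sigma$ in $\set{x_a=x_b}$ is a letter $j$ with $a<j<b$ such that either $j\in U$ and $x_j\ge x_a$ on $\Sigma$, or $j\in L$ and $x_j\le x_a$ on $\Sigma$.
The following facts are from~\cite{PP,APR}.

\begin{enumerate}
\item[(A1)] A shard is removed if and only if it has a witness.
\item[(A2)] Each maximal cone is defined by the inequalities $x_i\le x_j$, for the edges $i\to j$ of a directed tree $T$ on $N$.
Its rays are the indicator vectors $\one_I$ of the \emph{cuts} of $T$.
Here the cut of an edge is the set of letters on the side of its head.
\item[(A3)] Suppose the cones of $T$ and $T'$ are adjacent along $\set{x_a=x_b}$.
Then both trees have an edge $ab$, and contracting it gives the same tree.
Their cuts agree, except for the cuts $I$ and $J$ of this edge.
Each of $I\cap J$ and $I\cup J$ is empty, or is $N$, or is the cut of another edge incident to $a$ or $b$.
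\end{enumerate}

In the situation of (A3), partition $N$ into the four \emph{parts}
\[X=I\cap J,\qquad A=I\setminus J,\qquad B=J\setminus I,\qquad Y=N\setminus(I\cup J).\]
Each component of $T\setminus\set{a,b}$ lies in one part.
For any additive function $v$ from subsets of $N$ to vectors with $v(N)=0$, the identity $v(J)+v(I)=v(I\cap J)+v(I\cup J)$ takes the form
\begin{equation}\label{xyz}
(x+z)+(y-z)=x+y,\qquad x=v(X),\quad y=-v(Y),\quad z=v(B).
\end{equation}
With $v(I)=\one_I$, this is the relation of the wall, and it is good by Lemma~\ref{good}(i).
This is the theorem of~\cite{APR} that permutree congruences of type $A$ are strongly removahedral.

For type $B_n$, let $N=\set{\pm1,\ldots,\pm n}$ and $V=\set{x\in\reals^N:x_{-i}=-x_i}$.
The simple roots are proportional to $x_1$ and $x_{j+1}-x_j$, so the edges of the diagram correspond to the letters $1,\ldots,n-1$.
A decoration determines which of these letters lie in $U$ and $L$, and we extend to negative letters by requiring $L=-U$.
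Witnesses for shards of type $B_n$ are defined as above.
The two descriptions $x_a=x_b$ and $x_{-b}=x_{-a}$ of a hyperplane have opposite witnesses.

\begin{lemma}\label{witness}
A shard of type $B_n$ is removed by $\Theta_\delta$ if and only if it has a witness.
\end{lemma}
\begin{proof}
At a generic point $x$ of an intersection of codimension two, the basic hyperplanes are given by the pairs of letters that are consecutive in a level set of $x$.
Thus for $a<j<b$, the hyperplane $\set{x_a=x_b}$ is cut along $x_j=x_a$, and $x_j-x_a$ does not change sign on a shard.
By inspection, the shards that have a witness and have support of size two are exactly the shards of the arrows of $\delta$.

Suppose $\Sigma'$ has a witness and directly forces $\Sigma$, and let $x$ be generic in $\Sigma\cap\Sigma'$.
The rank-two subarrangement at $x$ comes from a level set $\set{p<q<r}$ and its negative, or from a level set $\set{-q<-p<p<q}$.
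In both cases, the hyperplanes of $\Sigma'$ and $\Sigma$ can be written as $x_k=x_{k'}$ and $x_a=x_b$, with $a\le k<k'\le b$ in one level set and $k,k'$ consecutive in it.
A witness $j$ for $\Sigma'$ is not in this level set, so $x_j\ne x_a$, and $j$ is a witness for $\Sigma$.
Hence every removed shard has a witness.

Conversely, let $\Sigma\subseteq\set{x_a=x_b}$ have a witness $j$ and support of size at least three.
Some facet of $\Sigma$ is not contained in $\set{x_j=x_a}$.
At a generic point of it, $j$ lies strictly between two consecutive letters $k,k'$ of the level set of $a$.
The shard in $\set{x_k=x_{k'}}$ through this point has witness $j$ and directly forces $\Sigma$.
By induction, $\Sigma$ is removed.
\end{proof}

\begin{proposition}\label{B prop}
Every permutree congruence of type $B_n$ is strongly removahedral.
\end{proposition}
\begin{proof}
By Lemma~\ref{witness} and (A1), the maximal cones of $\F_\delta$ are the intersections with $V$ of those maximal cones of the type $A$ fan of $(U,L)$ that contain generic points of $V$.
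The tree $T$ of such a cone is preserved, with edges reversed, by $i\mapsto-i$.
Hence $T$ has a unique \emph{central} edge joining opposite letters, and its cuts are permuted by $I\mapsto I^*=N\setminus(-I)$.
Put $v(I)=\one_I-\one_{-I}$, so that $v(I^*)=v(I)$.
Averaging over the symmetry shows that the cone of $T$ meets $V$ in the cone spanned by the $n$ vectors $v(I)$.
Thus $\F_\delta$ is simplicial.

Consider a wall of this cone in $\set{x_a=x_b}$.
If $b=-a$, crossing the wall is a single step as in (A3).
Otherwise it consists of a step at the edge $ab$, followed by a step at the disjoint edge joining $-a$ and $-b$.
In either case, let $I$ and $J$ be the old and new cuts of $ab$.
By (A3), the relation of the wall is~\eqref{xyz}.

If $b=-a$, then $I^*=I$ and $J^*=J$, so $X^*=I\cup J$ and $x=y$.
The wall is good by Lemma~\ref{good}(i).

Otherwise, deleting the central edge splits $N$ into halves $M$ and $-M$, with $a,b\in M$.
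One of the four parts contains $-M$, and the other three lie in $M$.
If $-M\subseteq Y$, then $x$ and $y$ are the vectors $v(\cdot)$ of nested subsets of $M$, so they lie in a common chamber.
If $-M\subseteq X$, the same holds for $-x$ and $-y$.
In the remaining case we may assume $-M\subseteq A$, by exchanging the two sides of the wall.
Then $x$, $y$ and $z$ have pairwise disjoint supports in the coordinates $x_1,\ldots,x_n$.
A root involves at most two of these coordinates, so a root that is nonzero on $x$ and $y$ vanishes on $z$.
The wall is good by Lemma~\ref{good}(ii).
\end{proof}

\section{Type $H_3$}\label{H sec}

In this section we determine the permutree fans of type $H_3$ explicitly.

Let $\phi=(1+\sqrt5)/2$ and $S=\set{a,b,c}$, with $m(a,b)=5$ and $m(b,c)=3$.
Write $x,y,z$ for the forms $\alpha_a,\alpha_b,\alpha_c$, and put $y'=y+z$.
The fifteen hyperplanes are defined by the ten forms
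\[x,\quad y,\quad y',\quad z,\quad\phi x+y,\quad x+y,\quad x+\phi y,\quad\phi x+y',\quad x+y',\quad x+\phi y'\]
and the five \emph{oblique} forms
\[\phi x+\phi y+y',\quad\phi^2x+\phi y+y',\quad\phi x+y+\phi y',\quad\phi^2x+y+\phi y',\quad\phi x+y+y'.\]
Let $Z$ be the hyperplane of the last form.
Its root is dominant.
The basic roots of a rank-two subarrangement with more than two hyperplanes have negative inner product, so $Z$ cuts no hyperplane.

Call a wall \emph{flat} if one of its two rays is coplanar with the two opposite rays.
Flat walls are good by Lemma~\ref{good}(i), and so are walls that are cones of $\F$.

\begin{proposition}\label{H prop}
Every permutree fan of type $H_3$ is simplicial, and each of its walls is flat or is a cone of $\F$.
Thus every permutree congruence of type $H_3$ is strongly removahedral.
\end{proposition}
\begin{proof}
This is clear if $\delta$ is empty, and follows from Lemma~\ref{erase} if an edge carries two arrows.
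Up to reversing all arrows, three cases remain.

\emph{Case 1: $\delta=\set{c\to b}$.}
Let $R$ be the set of shards whose support contains $b$ and $c$ and which meet $\set{z>0}$.
They are removed, by Lemma~\ref{tail}.
Setting $z=0$ in the list of forms shows that every hyperplane involving $b$ and $c$, other than $Z$, is cut along $z=0$.
So if a shard of $R$ directly forces another shard, their intersection meets $\set{z>0}$.
Thus $R$ is closed under forcing, and it is the set of all removed shards.

In the chart $z=-1$, the lines other than $Z=\set{\phi x+2y=1}$ are
\begin{gather*}
x=0,\qquad y\in\set{0,1},\qquad\phi x+y\in\set{0,1},\\
x+y\in\set{0,\phi^{-2},\phi^{-1},1},\qquad x+\phi y\in\set{0,\phi^{-1},1,\phi}.
\end{gather*}
Only the two unbounded shards of $Z$ are removed from this chart.
They start at the apexes $(-\phi^2,\phi^2)$ and $(\phi^2,-\phi)$ of the wedges
\[\set{x+y<0,\ x+\phi y>\phi}\qquad\text{and}\qquad\set{x+y>1,\ x+\phi y<0},\]
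and no other line meets these wedges.
So on $\set{z\le0}$, the fan $\F_\delta$ is $\F$ with two pairs of chambers merged into two simplicial cones.
On $\set{z\ge0}$ it is the product in Lemma~\ref{tail}, and the walls meeting $\set{z>0}$ are flat.
The only other walls that are not cones of $\F$ are the sides at infinity of the two wedges.
These are flat, since each wedge has a side in a plane containing $\omega_c$, namely $x+y=0$ or $x+\phi y=0$.

\emph{Case 2: $\delta=\set{a\to b}$.}
Use the chart $x=-1$, with coordinates $(y,y')$.
It contains the \emph{grid lines} $y=\gamma$ and $y'=\gamma$ for $\gamma\in\set{0,\phi^{-1},1,\phi}$, the diagonal $y=y'$, and the five oblique lines.
The oblique lines meet the square $Q=[0,\phi]^2$ in the segments with endpoints
\[(0,\phi),(1,0);\quad(\phi^{-1},\phi),(\phi,0);\quad(0,1),(\phi,0);\quad(0,\phi),(\phi,\phi^{-1});\quad(0,\phi),(\phi,0).\]
They are cut at these endpoints by grid lines.
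Call the ten half-lines outside $Q$ the \emph{ends}.
Outside $Q$, the ends meet other lines only at the four double points $(0,\phi^2)$, $(-1,\phi)$, $(\phi,-1)$ and $(\phi^2,0)$.

By Lemma~\ref{tail}, the shards that involve $a$ and $b$ and meet $\set{x>0}$ are removed.
Among the hyperplanes involving $a$ and $b$, only the first, third and fifth oblique ones are basic along $x=0$.
Their ends lie in shards meeting $\set{x>0}$, so they are removed.
At infinity they force the parallel ends of the second and fourth.
The ends force nothing else in the chart, because they are basic there only at double points.
Thus exactly the ten ends are removed from the chart.

Inside $Q$ the cells are chambers of $\F$.
Outside $Q$ they are the half-strips and wedges cut out by the grid lines and the diagonal.
On $\set{x\ge0}$, Lemma~\ref{tail} applies.
Hence $\F_\delta$ is simplicial, and a wall that is not a cone of $\F$ is of one of three kinds.
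\begin{itemize}
\item A wall meeting $\set{x>0}$ is flat, by Lemma~\ref{tail}.
\item A wall in $\set{x=0}$ is the side at infinity of a wedge.
Every wedge has a side on one of the planes $y=0$, $y'=0$, $y=y'$, all of which contain $\omega_a$.
So the wall is flat.
\item The four double points lie on the four sides of the quadrants at $(0,\phi)$ and $(\phi,0)$.
Each of these walls is flat, since the two adjacent cells have collinear sides at its finite endpoint.
\end{itemize}

\emph{Case 3: $\delta$ consists of $a\to b$ and one arrow on $\set{b,c}$.}
The removed set is the union of the sets found in Cases~1 and~2, with the sign of $z$ possibly reversed in Case~1.
Compared with Case~2, one open side of the diagonal loses all of its lines except the lines $y=\gamma$.
In addition, the shard of $Z$ joining $(\phi^{-1},1)$ to $(1,\phi^{-1})$ is removed.
The cells on the emptied side are half-strips and wedges with a side on the diagonal.
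On the other side, two chambers merge into half of the square $[\phi^{-1},1]^2$.
So the fan is simplicial.

Besides the three kinds above, which are flat for the same reasons, two kinds of walls are not cones of $\F$.
The half-lines $y=\gamma$ on the emptied side are flat, because both opposite rays lie on the diagonal.
The segment from $(\phi^{-1},\phi^{-1})$ to $(1,1)$ is flat, because its opposite rays lie together with one of its endpoints on $y=\phi^{-1}$ or on $y=1$.
\end{proof}

\section{Obstructions in the remaining types}\label{obs sec}

We now complete the proof of Theorem~\ref{main}.
Let $P$ be the convex hull of the orbit of a strictly dominant vector $u$.
Then $h(v)=\br{u,v^+}$, where $v^+$ is the dominant vector in the orbit of $v$.

\begin{proposition}\label{obs prop}
Let $W$ have type $D_n$, $E_n$, $F_4$ or $H_4$, and let $P$ be a $W$-permutahedron.
There is a leaf $t$ of the diagram such that no nonempty decoration supported on the edge at $t$ is $P$-removahedral.
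Except in type $D_n$ with $n$ even, $t$ can be chosen independently of $P$.
\end{proposition}
\begin{proof}
Put $K=S\setminus\set{t}$.
By Lemma~\ref{tail}, $\F_\delta$ restricts to the Coxeter fan $\F_K$ on $V_K$.
In each type we find rays $r,r',e,e'$ of $\F_K$ and $\kappa>0$ with $r+r'=\kappa e+e'$, such that $e$ and $e'$ lie in a common cone of $\F_K$, while $r$ and $r'$ do not.
If $\F_\delta$ were the normal fan of the removahedron, we would have
\begin{equation}\label{needed}
h(r)+h(r')>\kappa h(e)+h(e').
\end{equation}
We show that~\eqref{needed} fails.
Root systems are numbered as in~\cite{Bourbaki}.

\emph{Types $D$ and $E$.}
Let $t$ be a leaf adjacent to the branch node $o$, and let $p$ and $q$ be the other neighbors of $o$.
Then $K$ has type $A$.
Take $\kappa=1$ and
\[r=\omega_p-\omega_o+\omega_q,\qquad r'=\omega_p-\omega_q,\qquad e=\omega_p,\qquad e'=\omega_p-\omega_o.\]
These are rays of $\F_K$, because their nonzero coordinates are $\pm1$ and alternate in sign along the path $K$.
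The form $\alpha_q$ strictly separates $r$ from $r'$.
No root of $W_K$ strictly separates $e$ from $e'$, since the coefficients of its positive roots are $0$ or $1$.

In type $D_n$, take $\set{p,t}=\set{n-1,n}$ and $q=n-3$.
In standard coordinates, $\omega_p$ has entries $\pm\frac12$, and $r$, $r'$, $e'$ are obtained from it by changing $1$, $n-3$ and $n-2$ signs respectively.
An even number of sign changes preserves the orbit of $\omega_p$, and an odd number gives the orbit of $\omega_t$.
For odd $n$, the two sides of~\eqref{needed} are therefore equal.
For even $n$, it says $h(\omega_t)>h(\omega_p)$, which fails for at least one of the two choices of $t$.

In type $E_n$, take $t=2$, $p=3$, $o=4$ and $q=5$, so that $e^+=\omega_3$.
The table gives the squared lengths of $e',r,r'$, computed from the inverse Cartan matrix.
Primitive weights of these lengths are determined, up to $W$, by their length and their class modulo the root lattice.
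This gives the third column.
The last column is written in the basis of simple roots.
\[\begin{array}{c|c|c|c}
&|e'|^2,\ |r|^2,\ |r'|^2&e'^+,\ r^+,\ r'^+&e^++e'^+-r^+-r'^+\\\hline
E_6&4/3,\ 2,\ 4/3&\omega_6,\ \omega_2,\ \omega_1&(0,0,1,1,1,1)\\
E_7&2,\ 7/2,\ 3/2&\omega_1,\ \omega_2,\ \omega_7&(2,1,3,3,2,1,0)\\
E_8&4,\ 8,\ 2&\omega_1,\ \omega_2,\ \omega_8&(4,4,7,9,7,5,3,1)
\end{array}\]
The last column pairs positively with $u$, so~\eqref{needed} fails.

\emph{Type $F_4$.}
The simple roots are proportional to $x_2-x_3$, $x_3-x_4$, $x_4$ and $x_1-x_2-x_3-x_4$.
Let $t=4$, so that $\F_K$ is the standard fan of type $B_3$ in the coordinates $(x_2,x_3,x_4)$.
Take $\kappa=1$ and
\[r=(0,1,-1,0),\quad r'=(0,1,0,-1),\quad e=(1,1,0,0),\quad e'=(-1,1,-1,-1).\]
The first three are long roots and $e'$ is twice a short root.
So~\eqref{needed} reads $2(u_1+u_2)>(u_1+u_2)+2u_1$, which is false because $u_1>u_2$.

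\emph{Type $H_4$.}
Let the diagram be the path $a,b,c,t$ with $m(a,b)=5$, and let all roots have squared length $2$.
We use coordinates in the basis $\omega_a,\omega_b,\omega_c,\omega_t$.
The chamber $cbabc$ of $\F_K$ has rays
\[e=(\phi,0,-\phi,0),\qquad r=(1,1,-\phi^2,0),\qquad e'=(1,0,-\phi,0).\]
Crossing its wall opposite to $r$ replaces $r$ by $r'=\phi e+e'-r=(\phi^2,-1,-\phi,0)$.
The inverse Cartan matrix gives
\[|(x,y,z,0)|^2=\phi^4\bigl(4x^2+6y^2+(6-2\phi)z^2+6\phi xy+4\phi xz+8yz\bigr),\]
so all four vectors have squared length $\phi^4(4-2\phi)$.
Moreover,
\[r-r'=\alpha_b,\qquad r-e'=(0,1,-1,0),\qquad e-r'=(-1,1,0,0).\]
The element $ba$ sends the third difference to a multiple of the second, and $tc$ sends the second to $\omega_t$, which is a multiple of the highest root.
Two vectors of equal length that differ by a multiple of a root are exchanged by a reflection.
Hence the four vectors lie in one orbit, and~\eqref{needed} says $2>\phi+1$, which is false.
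\end{proof}

\begin{example}
In type $D_4$, the relation used above is
\[\tfrac12(1,-1,1,1)+\tfrac12(-1,1,1,1)=\tfrac12(1,1,1,1)+\tfrac12(-1,-1,1,1).\]
For the equilateral permutahedron, with $u=(3,2,1,0)$, all four vectors have height $3$.
The edge that should be dual to the corresponding wall collapses.
\end{example}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (i) implies (ii), and (ii) implies (iii) by Proposition~\ref{obs prop}.
Finally, (iii) implies (i) by~\cite{APR} in type $A$, by Propositions~\ref{B prop} and~\ref{H prop} in types $B_n$ and $H_3$, and by Lemma~\ref{good}(i) in rank two.
\end{proof}

\section{The classification in types $D$ and $E$}\label{DE sec}

In this section we prove Theorem~\ref{DE}.
The components of $S\setminus\set{o}$ are called \emph{arms}.
Every edge has a tail on the side away from $o$.
We begin with the two kinds of components that cause no obstruction.

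\begin{lemma}\label{arm}
Let $K$ be a path contained in the union of $\set{o}$ and one arm.
For every decoration $\delta$, the relations of the walls of $\F_{\delta|K}$ give inequalities valid for all realizations of $\F$.
\end{lemma}
\begin{proof}
Let a positive root $\beta$ involve $o$.
List its coefficients along the arm, beginning with an extra $0$ and ending with the coefficient of $\alpha_o$.
The consecutive differences in this list have positive sum.
Any two of them differ by at most $1$, since their difference is the inner product of $\beta$ with a root supported on the arm.
So the coefficients increase weakly toward $o$.

Order $K$ as $k_1,\ldots,k_m$ toward $o$.
Use coordinates on $V_K$ with $\alpha_{k_i}=x_i-x_{i-1}$ and $x_m=0$.
By the previous paragraph, each root of $W$ restricts on $V_K$ either to a form $x_i-x_j$ or to a form in $x_0,\ldots,x_{m-1}$ whose nonzero coefficients have the same sign.

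A wall has relation~\eqref{xyz}, where $v(I)$ is $\one_I$ normalized so that $x_m=0$.
If the letter $m$ lies in $Y$ or in $X$, then $x$ and $y$ are, up to a common sign, indicator vectors of nested sets avoiding $m$.
No root strictly separates them, so the argument of Lemma~\ref{good}(i) applies.
Otherwise we may assume $m\in A$, so that $x=\one_X$, $y=-\one_Y$ and $z=\one_B$.
Since $X$ and $Y$ are disjoint, no form $x_i-x_j$ is positive on $x$ and negative on $y$.
Hence a root with $\beta(x)>0>\beta(y)$ restricts to a form with nonnegative coefficients, and $\beta(z)\ge0$.
Now the argument of Lemma~\ref{good}(ii) applies.
\end{proof}

\begin{lemma}\label{camb}
Let $K$ be connected and contain $o$, and suppose every edge of $K$ carries exactly one arrow of $\delta$.
Then the relations of the walls of $\F_{\delta|K}$ give inequalities valid for all realizations of $\F$.
\end{lemma}
\begin{proof}
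Extend $\delta|K$ to a decoration $\delta'$ with one arrow on every edge.
Then $\F_{\delta'}$ is the Cambrian fan of a Coxeter element $c=s_1\cdots s_n$, and is the $\mathbf g$-vector fan of an acyclic seed~\cite{RS,YZ}.
By~\cite{ABHY,PPPP}, all of its wall inequalities follow from those of the \emph{mesh relations}, each of which has the form
\[w\omega_{s_i}+ws_i\omega_{s_i}=\sum_{s_j\text{ adjacent to }s_i}w\omega_{s_j},\qquad w=c^ks_1\cdots s_{i-1}.\]
These are relations of walls of $\F$, so $\Theta_{\delta'}$ is strongly removahedral.
By Lemma~\ref{tail}, $\F_{\delta|K}$ is the restriction of $\F_{\delta'}$ to $V_K$.
The desired inequalities follow from the convexity of the support function of $P_{\Theta_{\delta'}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{DE}]
If (i) holds, there is nothing to prove.
If (ii) or (iii) holds, Lemma~\ref{erase} expresses $\F_\delta$ as a product of simplicial fans $\F_{\delta|K}$, each covered by Lemma~\ref{arm} or Lemma~\ref{camb}.
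So every wall is good.

Now suppose that (i), (ii) and (iii) all fail, and that $\Theta_\delta$ is strongly removahedral.
We contradict Lemma~\ref{test} in two cases.

\emph{Case 1: no edge at $o$ carries an arrow.}
Let $K$ be the component of $o$ in the graph of edges without arrows.
Then $K\ne S$, and $\F_\delta$ restricts to $\F_K$ on $V_K$ by Lemma~\ref{tail}.
Choose $t\notin K$ adjacent to $K$.
The path from $t$ to $o$ and the other two neighbors of $o$ form a diagram $M$ of type $D_{k+1}$, with $k\ge4$ and $M\setminus\set{t}\subseteq K$.
Write its simple roots in standard coordinates $y_0,\ldots,y_k$, with $\alpha_t=y_0-y_1$.
The root $\beta=y_0+y_1$ restricts to $2y_1$ on $V_K$.

The hyperplane $H_\beta\cap V_K$ of $V_K$ is positively spanned by the vectors $\pm\omega_j$ for $j\in K\setminus M$, together with the positive and negative unit vectors of $V_{M\setminus\set{t}}$ in the coordinates $y_2,\ldots,y_k$.
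By Corollary~\ref{rays}, all of these are rays of $\F_\delta$.
So Lemma~\ref{test} shows that $H_\beta\cap V_K$ is a union of cones of $\F_K$, and is therefore a reflecting hyperplane of $W_K$.
This is false, since $y_1$ is not proportional to a root of $D_k$.

\emph{Case 2: some edge at $o$ carries an arrow.}
Choose an edge $f$ of $K_o$ without arrows, incident to $o$ if possible.
At most one edge at $o$ carries two arrows.
Hence the two neighbors of $o$ that do not lead toward $f$ can be named $t$ and $q$, in such a way that $\set{o,t}$ carries at least one arrow and $\set{o,q}$ at most one.
Let $K$ be the complement of the arm containing $t$.
Then $K$ has type $A$, and $\F_\delta$ restricts to $\F_{\delta|K}$ on $V_K$ by Lemma~\ref{tail}.

Let $K'$ be the path $k_1,\ldots,k_m$ with $f=\set{k_1,k_2}$, $k_{m-1}=o$ and $k_m=q$.
Use letters $0,\ldots,m$ on $V_{K'}$, with $\alpha_{k_i}=x_i-x_{i-1}$.
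The letter $1$ is in neither $U$ nor $L$, and none of the letters $2,\ldots,m-1$ is in both.
The highest root $\beta$ of the type $D$ diagram $K'\cup\set{t}$ restricts on $V_{K'}$ to
\[x_{m-1}+x_m-x_0-x_1.\]
Let $X$ consist of the letters of $L$ among $2,\ldots,m-1$, together with $m$ if $m-1\notin L$.
Thus $X$ contains exactly one of $m-1$ and $m$.

Let $I$ be $X\cup\set{0}$ or $X\cup\set{1}$.
Then $I$ contains $L$ and avoids $U$.
By (A1), the shards through $\one_I$ defined by consecutive letters of $I$, or by consecutive letters of its complement, are not removed.
So $\one_I$ is a ray of $\F_{\delta|K'}$, and hence of $\F_\delta$.
Both of these rays lie in $H_\beta$.
Their sum is $\one_X+\one_{X\cup\set{0,1}}$.
It lies in the relative interior of the cone of $\F_K$ spanned by these two summands, because no root of $W_K$ strictly separates them.
Thus every cone of $\F_\delta$ containing the sum also contains $\one_X$.
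Since $\beta(\one_X)=1$, this contradicts Lemma~\ref{test}.
\end{proof}

\end{document}
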